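\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\head}[1]{\bigskip\begin{center}{\bf #1}\end{center}}
\newcommand{\st}[1]{\medskip\noindent{\bf #1}}
\newcommand{\pf}{\medskip\noindent{\em Proof. }}
\newcommand{\fin}{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
{\bf\Large An Artin--Whaples theorem for $3$-manifolds\\[1mm] and foliated dynamical systems}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

{\small\noindent
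Abstract: We study fields of complex valued functions which embed a closed $3$-manifold and have their zeros and poles along knots. Firstly, we show that if such a field satisfies a product formula whose weights are a positive knot invariant, then its elements are meromorphic along the leaves of a foliation. Up to homeomorphism, this is the foliation of a foliated dynamical system in the sense of Deninger, and the weights are its periods. Secondly, we construct such a field for every foliated dynamical system without non-transverse leaves, and a field of leafwise meromorphic functions for every taut foliation by Riemann surfaces. Thirdly, we show that the product formulas of these fields are exactly those given by harmonic measures. Finally, we prove that their finite extensions are the branched covers and that they satisfy the reciprocity laws of Hilbert and Artin.}

\head{Introduction}

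Artin and Whaples showed that the product formula, together with a mild condition at one place, characterizes global fields ([AW]). In arithmetic topology a closed $3$-manifold takes the place of an arithmetic curve, and knots take the place of primes ([Mo]). Deninger proposed that the manifold should also carry a foliation by Riemann surfaces and a flow preserving it, so that the period of a closed orbit represents $\log N\mathfrak{p}$ ([D1], [D2]). Such a structure is called a $3$-dimensional foliated dynamical system, or an FDS$^3$. Kopei proved a product formula for leafwise meromorphic functions in this setting ([Ko]). Kim, Morishita, Noda and Terashima classified FDS$^3$'s, proved a Hilbert type reciprocity law, and raised the prospect of an id\`elic theory ([KMNT]).

In these works the foliation is a hypothesis, and the functions are not closed under addition. Thus the analogy lacks its global field. In this paper we supply the field, and we show that the foliation is then a {\em consequence} of the product formula.

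Let $M$ be a closed connected oriented $3$-manifold. By a {\em function field} on $M$ we mean a field $F\supset\Qb$ of maps $M\to\PP^1(\C)$ of class $C^r$, $r\ge 2$, which have their zeros and poles along knots and which embed $M$ in a projective space (cf. Definition 1.3). These knots are the {\em primes} of $F$. No foliation or complex structure enters the definition. A {\em product formula} is a system of weights $\ell(K)\ge 0$ on the primes such that
$$\sum_K \ord_K(f)\,\ell(K)=0\qquad (f\in F^\times).$$
Our results are the following.

\medskip
1) {\em The product formula forces an FDS$^3$} (cf. Theorems 2.1.2 and 2.3.2). Suppose that the weights are positive and depend only on the knot types of the primes. Then $M$ has a unique foliation by Riemann surfaces along which all elements of $F$ are meromorphic. Up to homeomorphism it is the foliation of an FDS$^3$ without non-transverse leaves, and
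$$\ell(K)=\int_K\omega$$
for the canonical closed $1$-form $\omega$ of that system. So Deninger's choice of $\log N\mathfrak{p}$ is the only possible one among knot invariants.

\medskip
2) {\em The fields exist} (cf. Theorem 3.2.4 and the subsection 3.3). Every FDS$^3$ without non-transverse leaves has a function field of class $C^\infty$, in which any given countable set of closed orbits are primes. Hence $M$ has a function field with a product formula as in 1) if and only if $M$ fibers over the circle. Further, for finite $r$, it has a function field whose primes are not arbitrarily small if and only if it has a taut $C^r$ foliation by Riemann surfaces.

\medskip
3) {\em All product formulas come from harmonic measures} (cf. Theorem 4.1). For the fields constructed in 2) we drop the topological hypothesis on $\ell$. The product formulas are then exactly those given by Garnett's harmonic measures of the foliation. For a minimal foliation without invariant transverse measure, the product formula is unique up to a scalar, as it is for a number field. This case occurs on a homology sphere.

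\medskip
4) {\em Class field theory holds} (cf. Theorems 5.1.1 and 5.2.1). For the same fields, the finite extensions correspond to the covers of $M$ branched over primes. The completion at a prime is a Laurent series field over a quasi-finite field. We prove Hilbert's reciprocity law and Artin's isomorphism $C_F/NC_{F'}\simeq\Gal(F'/F)^{\rm ab}$, where $C_F$ is the id\`ele class group of $F$ in the usual algebraic sense. This gives the id\`elic theory suggested in [KMNT] for their types I and II.

\medskip
Let us indicate what we owe to earlier work. Individual leafwise meromorphic functions and projective embeddings were constructed by Ghys, Ohsawa--Sibony and Deroin ([Gh], [OS], [De]; see also [Ca2]). The subsection 3.1 is a version of their results, proved here because we need it for bundles of class $C^r$, and in class $C^\infty$ for an FDS$^3$. The new point in 2) is to obtain a whole field whose primes are disjoint knots and whose extensions give all branched covers. Swan used rings of sufficiently general functions to model spaces by Noetherian rings ([Sw]). Our use of the Hahn--Banach theorem follows Sullivan ([Su]). Niibo--Ueki and Mihara developed class field theory for $3$-manifolds with id\`eles defined by (co)homology groups of tori ([NU], [Mi]), and the duality argument in the subsection 5.2 is modelled on theirs. For curves over quasi-finite fields we refer to [RW].

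We also note the limits of the theory. We do not treat non-transverse leaves. The fields depend on choices. Finally, although any finitely many primes of an FDS$^3$ are closed orbits of a flow with the given canonical form, no flow has all the primes as orbits (cf. Remark 3.3.4).

The section 1 contains the definitions. The results 1), 2), 3) and 4) are proved in the sections 2, 3, 4 and 5, respectively.

\head{1. Function fields on $3$-manifolds}

Throughout, $2\le r\le\infty$, and $M$ is a closed connected oriented $3$-manifold of class $C^r$. For foliation theory we refer to [CC] and [Ca1].

\st{Definition 1.1.} A {\em foliation by Riemann surfaces} $\cF$ on $M$ is given by a positively oriented $C^r$ atlas with coordinates $(z,t)\in\C\times\R$, whose coordinate changes have locally the form $(Z(z,t),h(t))$ with $Z$ holomorphic in $z$. A continuous path is {\em positive} if $t$ is strictly increasing along it in each chart. A {\em closed transversal} is an oriented $C^r$ knot along which $dt>0$. The foliation is {\em taut} if every leaf meets a closed transversal.

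\medskip
If $\cF$ is taut, any point can be joined to any point by a positive path (cf. [Ca1; Chapter 4]). In particular every point lies on a closed transversal, whose positive tangent direction there may be prescribed.

\st{Definition 1.2.} In the rest of the paper, an {\em FDS$^3$} means a triple $(M,\cF,\phi)$ of class $C^\infty$, where $\cF$ is a foliation by Riemann surfaces and $\phi$ is a flow which is positively transverse to all leaves and maps leaves to leaves. These are the systems of types I and II in [KMNT]. The {\em canonical form} $\omega$ is the $1$-form which vanishes on the leaves and takes the value $1$ on the generator of $\phi$.

\medskip
The form $\omega$ is closed. Conversely, if $\cF$ is defined by a closed non-singular form $\omega$, every vector field $X$ with $\omega(X)=1$ generates such a flow ([KMNT; Lemma 1.10]). The foliation of an FDS$^3$ is taut. Taking for $t$ a local primitive of $\omega$, we obtain an atlas in which all the maps $h$ are translations.

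The next definitions involve no foliation.

\st{Definition 1.3.} A map $f:M\to\PP^1(\C)$ is {\em tame} if near each point it has the form $w^mu$, where $m\in\Z$, $w$ is a $C^r$ submersion to $\C$, and $u$ is a nowhere vanishing $C^r$ function. A {\em function field} on $M$ (of class $C^r$) is a set $F$ consisting of $0$ and of tame maps, such that\\
(1) $F$ is a field under the pointwise operations, performed where the values are finite, and $F$ contains the constants $\Qb\subset\C$;\\
(2) for some $f_0,\dots,f_n\in F$, the map $[f_0:\cdots:f_n]$ extends to a $C^r$ embedding $M\to\PP^n(\C)$.

The zeros and poles of a tame map form a link. A {\em prime} of $F$ is a component of this link for some $f\in F^\times$.

\st{Lemma 1.4.} {\em Distinct primes are disjoint. Each prime $K$ defines a valuation $\ord_K:F^\times\to\Z$, and $K$ has a unique orientation for which $\ord_K(f)$ is the winding number of $f$ along a meridian for all $f\in F^\times$.}

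\pf Let $x\in K\cap K'$, and take $f,g\in F^\times$ vanishing on $K,K'$ respectively. If neither of the germs of $K,K'$ at $x$ contained the other, $f/g$ would take both values $0$ and $\infty$ arbitrarily near $x$. So the germs agree, and $K=K'$ by connectedness. Define $\ord_K(f)=m$ by $|f|\asymp{\rm dist}(\cdot,K)^m$ near $K$. This is a valuation. The winding number of $f$ is $\pm m$. The sign does not depend on $f$, because $f^{\ord_K g}/g^{\ord_K f}$ is finite and non-zero near $K$. \fin

\st{Definition 1.5.} We say that $F$ has {\em no short primes} if the diameters of its primes have a positive lower bound. A {\em product formula} for $F$ is a function $\ell$ from the set of primes to $\R_{\ge0}$ such that $\sum_K\ord_K(f)\ell(K)=0$ for all $f\in F^\times$. It is {\em positive} if $\ell(K)>0$ for all $K$. It is {\em topological} if $\ell(K)=\ell(K')$ whenever $K$ and $K'$ are isotopic as oriented knots. We extend $\ell$ additively to links and to linear combinations of knots.

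\head{2. The product formula and foliations}

In this section we recover the foliation and the canonical form from a function field $F$.

\st{2.1. The foliation.} Fix an embedding $M\subset\PP^n(\C)$ as in Definition 1.3. By a {\em form} we mean a homogeneous polynomial $P\in\C[X_0,\dots,X_n]$, and we write $Z(P)$ for its zero set in $M$. We call $P$ {\em regular} if, as a section of a line bundle on $M$, it is transverse to zero. Then $Z(P)$ is an oriented link, whose isotopy class does not change under small perturbations of $P$.

We call $P$ {\em algebraic} if its coefficients lie in $\Qb$ and $Z(P)\ne M$. Algebraic forms are dense. For such a form, $Z(P)$ is a union of primes $K$ with multiplicities $m_K(P)\ge1$, and $m_K(P)=1$ if $P$ is regular along $K$. The quotient of two algebraic forms of the same degree lies in $F^\times$. So for each product formula $\ell$ there is a constant $c_\ell$ such that
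$$\sum_K m_K(P)\,\ell(K)=c_\ell\deg P. \leqno{(2.1.1)}$$

\st{Theorem 2.1.2.} {\em Assume that $F$ has no short primes, or that $F$ has a positive topological product formula. Then there is a unique foliation by Riemann surfaces $\cF$ of class $C^r$ on $M$ such that every $f\in F$ is meromorphic on the leaves. The primes are closed transversals and every leaf meets a prime, so $\cF$ is taut. Conversely, a function field of leafwise meromorphic functions has no short primes.}

\pf Call $x\in M$ a {\em peak point} if, in affine coordinates centered at $x$, there is a polynomial $p$ of degree at most $2$ with $p(x)=0$ and
$${\rm Re}\,p\le -c\,{\rm dist}(\cdot,x)^2\quad\mbox{on $M$ near $x$},\qquad c>0.$$
Let $W_x\subset T_x^*M\otimes\C$ be the complex span of the differentials of the affine coordinates. Since $M$ is immersed, $\dim W_x\ge2$. Hence the elements $\xi\in W_x$ of real rank $2$, namely those with $\xi\wedge\bar\xi\neq0$, are dense in $W_x$.

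{\em Step 1. There is no peak point.} Suppose that $x=[1:0:\cdots:0]$ is one. Put $P=X_0^3\,p+P_3$, where $P_3$ is a cubic form in $X_1,\dots,X_n$. These cubic forms have no common zero except $x$. By Sard's theorem we can choose $P_3$ so that $P$ is regular on $M\setminus\{x\}$. For any sufficiently small closed ball $B$ about $x$, we have ${\rm Re}(P/X_0^3)<0$ on $B\setminus\{x\}$. So $Z(P)=\{x\}\sqcup L$, where $L$ is a link outside $B$. Every form close to $P$ has no zero on $\partial B$ and is regular outside $B$, with zero set there isotopic to $L$.

For small $\varepsilon>0$, the form $P-\varepsilon X_0^3$ has no zero in $B$. On the other hand, adding to $p$ a suitable small linear term makes $x$ a regular zero, and then all nearby forms have a zero in $B$. Hence there are algebraic forms $P',P''$ close to $P$ such that $Z(P')$ misses $B$ and $Z(P'')$ meets $B$. Thus $B$ contains a prime, which contradicts the first hypothesis. Under the second hypothesis, (2.1.1) for $P'$ and $P''$ gives
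$$\ell(L)=3c_\ell=\ell(L)+\sum_{K\subset B}m_K(P'')\,\ell(K),$$
which contradicts positivity.

{\em Step 2. The foliation.} If $\dim W_x=3$, there are linear functions $u_1,u_2,u_3$ of the affine coordinates whose differentials at $x$ form a real basis of $T_x^*M$. Then $p=-\sum u_j^2$ makes $x$ a peak point. So $\dim W_x=2$ for all $x$, and two of the affine coordinates embed a neighborhood of $x$ as a real hypersurface $\{\varrho=0\}$ of class $C^r$ in $\C^2$.

Suppose that its Levi form does not vanish at $x$. Replacing $\varrho$ by $\pm\varrho+A\varrho^2$ with $A$ large, we may assume that the complex Hessian $\mathcal{H}$ of $\varrho$ at $x$ is positive definite. Taylor's formula reads $\varrho(\zeta)=2\,{\rm Re}\,p(\zeta)+\mathcal{H}(\zeta)+o(|\zeta|^2)$ with $p$ a holomorphic polynomial of degree at most $2$. So $x$ is again a peak point. Therefore these hypersurfaces are Levi-flat, and they are foliated by complex curves. By the theorem of Barrett and Forn\ae ss, the Levi foliation of a Levi-flat hypersurface of class $C^r$ is of class $C^r$ ([BF]).

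Take for $t$ a $C^r$ submersion constant on the leaves, and for $z$ an affine coordinate which is a local coordinate on them. Choose the sign of $t$ by the orientation of $M$. Then $W={\rm span}(dz,dt)$, so these charts define a foliation by Riemann surfaces $\cF$ on $M$. It is unique, since it is determined by $W$.

Let $f\in F$. The functions $f_i$ and $ff_i$ together give another embedding, and the space $W'_x\supset W_x$ attached to it also has dimension $2$. So $df\in W$ wherever $f$ is finite, and $f$ is leafwise meromorphic.

{\em Step 3. The primes.} Let $f=w^mu$ with $m>0$ near a point of a prime $K$. The submersion $g=wu^{1/m}$ satisfies $\partial g/\partial\bar z=0$ off $K$, and so everywhere by continuity. Since $dg$ has real rank $2$, we get $\partial g/\partial z\ne0$. Hence $K$ is a closed transversal. A closed transversal cannot lie in one chart, which proves the converse assertion. Finally, each $x$ is a regular zero of some linear form, and a nearby algebraic form has a zero on the leaf through $x$. \fin

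\st{2.2. Hypersurface sections.} In this subsection $F$ has no short primes. As in Step 3, the components of $Z(P)$ are closed transversals for every regular form $P$.

A {\em crossing} is a pair of arcs $z=a(t)$, $z=b(t)$ with $a(0)=b(0)$ and $A:=(a'(0)-b'(0))^2\ne0$. Take a small box about it. Two disjoint arcs $z=z_1(t)$, $z=z_2(t)$ in the box, with the same four ends as the crossing, form a $2$-braid. This braid is determined up to isotopy by the homotopy class of the path $\Delta(t)=(z_1(t)-z_2(t))^2$ in $\C^\times$. For the crossing itself we have $\Delta(t)=t^2(A+o(1))$.

The {\em smoothing} of the crossing is the braid for which $\Delta$ stays in an open half-plane which contains $A$ and is bounded by a line through $0$. It joins the incoming end of each arc to the outgoing end of the other. We number all the braids by the winding number $j\in\Z$ of $\Delta$ relative to the smoothing. The two ways of pushing the arcs apart give $j=1$ and $j=-1$.

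\st{Lemma 2.2.1.} {\em Let $P_1,\dots,P_m$ be regular forms whose zero sets meet only in crossings, two at a time. Then there is a regular form of degree $\sum\deg P_i$ whose zero set is obtained from $\bigcup Z(P_i)$ by smoothing all crossings and applying an arbitrarily small isotopy.}

\pf Let $Q$ be a form of this degree which vanishes at no crossing, and consider $P_1\cdots P_m-\varepsilon Q$ for small $\varepsilon\in\C^\times$. Outside small boxes about the crossings, the implicit function theorem applies. In a box, this form has two zeros on each plaque. The square $\Delta(t,\varepsilon)$ of their difference is given by contour integrals, so it is continuous in $t$ and holomorphic in $\varepsilon$. On the plaque $t=0$ the equation has the shape $(z-a(0))^2=\varepsilon\cdot({\rm unit})$. Therefore
$$\Delta(t,\varepsilon)=t^2(A+o(1))+\varepsilon(\kappa+o(1))\qquad\mbox{as }(t,\varepsilon)\to0,$$
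with $\kappa\ne0$. Fix $\arg\varepsilon$ so that $\varepsilon\kappa/A$ is not a negative real number at any crossing. If the boxes and $|\varepsilon|$ are small, $\Delta$ stays in an open half-plane containing $A$. So the zeros are simple and form the smoothing. \fin

\st{Lemma 2.2.2.} {\em Let $\Gamma$ be a closed transversal, or the union of two closed transversals meeting in a single crossing $x$. There are a piecewise $C^r$ curve $\Gamma'$, arbitrarily $C^1$-close to $\Gamma$, and regular forms $P_1,\dots,P_m$ as in Lemma 2.2.1, with the following properties. The $i$-th edge of $\Gamma'$ lies in $Z(P_i)$. The crossings of $\bigcup Z(P_i)$ are exactly the corners of $\Gamma'$ and, in the second case, the point $x$.}

\pf Let $y$ be a point of a component $\gamma$ of $\Gamma$. Since $W_y={\rm span}(dz,dt)$, there is an affine function $\lambda$ with a regular zero at $y$ and ${\rm Ker}\,d\lambda=T_y\gamma$. Let $\mu$ be an affine coordinate with $d\mu(T_y\gamma)\ne0$. For distinct $y_1,y_2\in\gamma$ near $y$, let $\alpha+\beta\mu$ agree with $\lambda$ at $y_1$ and $y_2$. Then $\alpha,\beta\to0$ as $y_1,y_2\to y$. So the zero set of $\lambda-\alpha-\beta\mu$ contains a regular arc from $y_1$ to $y_2$ which is $C^1$-close to $\gamma$.

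By compactness, a fine subdivision of $\Gamma$ gives a polygon of such arcs. In the second case, we first perturb each branch so that near $x$ it lies on the zero set of its function $\lambda$, and we use these two pieces as edges.

Mark the corners and the point $x$. Each edge carries at most three marked points. Multiplying by the square of a linear form, we may assume that the edge is defined by a cubic form. The cubic forms vanishing at three or fewer given points have no other common zero, and their differential at any one of these points is arbitrary. So we can perturb $P_1,P_2,\dots$ in turn among the cubic forms vanishing at the marked points of their edges. By Sard's theorem we can make each $P_i$ regular, non-zero at the other marked points, and such that $Z(P_i)$ meets the earlier zero sets only at common marked points, with distinct tangents. \fin

\st{Corollary 2.2.3.} {\em Every closed transversal $\gamma$ is isotopic, inside any given neighborhood, to a prime. The primes generate $H_1(M;\Z)$.}

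\pf Apply Lemma 2.2.1 to the forms of Lemma 2.2.2. At each corner, the smoothing joins the incoming edge of $\Gamma'$ to the outgoing one. So one component of the zero set lies in a thin tube about $\gamma$ and meets each plaque of the tube once. It is isotopic to $\gamma$ in the tube. Now perturb the form to an algebraic one.

Every $1$-cycle is homologous to a signed sum of positive arcs. Close each arc by positive paths from and to a base point, using one path in each direction for each endpoint. This writes the cycle as an integral combination of positive loops, and these are homotopic to closed transversals. \fin

\st{2.3. The weights.} Let $\ell$ be a positive topological product formula for $F$. By Theorem 2.1.2 and Corollary 2.2.3, $\ell$ extends uniquely to a positive isotopy invariant of all closed transversals. By (2.1.1), $\ell(Z(P))=c_\ell\deg P$ for every regular form $P$.

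\st{Proposition 2.3.1.} {\em The function $\ell$ extends to all positive loops, so that it is invariant under homotopy through positive loops and additive under concatenation.}

\pf Let $\gamma_1,\gamma_2$ be closed transversals meeting in a single crossing, and let $\gamma$ be the knot obtained by smoothing it. We claim that
$$\ell(\gamma)=\ell(\gamma_1)+\ell(\gamma_2). \leqno{(2.3.1.1)}$$
Take the forms of Lemma 2.2.2, and let $d_i$ be the total degree of those belonging to $\gamma_i$. Lemma 2.2.1, applied to these forms only, gives a link consisting of a knot isotopic to $\gamma_i$ and a remainder $L_i$. Applied to all the forms, it gives a link consisting of a knot isotopic to $\gamma$ and of copies of $L_1$ and $L_2$, because the two families meet only at $x$. Hence
$$\ell(\gamma_i)+\ell(L_i)=c_\ell d_i,\qquad \ell(\gamma)+\ell(L_1)+\ell(L_2)=c_\ell(d_1+d_2),$$
and the claim follows.

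Next let $K_+,K_-$ be closed transversals which differ by a crossing change, so that in a box they are the braids $j=1$ and $j=-1$. The braid $j=0$ gives a link with two components $\gamma_1,\gamma_2$. Consider the crossing which lies between the braids $0$ and $\pm2$. Its two branches belong to knots isotopic to $\gamma_1$ and $\gamma_2$, and its smoothing is the braid $\pm1$. So (2.3.1.1) gives
$$\ell(K_+)=\ell(\gamma_1)+\ell(\gamma_2)=\ell(K_-).$$

Every positive loop is homotopic through positive loops to a closed transversal. By smoothing in charts and general position, two closed transversals which are so homotopic differ by isotopies and crossing changes. This gives the extension. Two positive loops at $x$ can be deformed, keeping $x$ fixed, to closed transversals meeting only in a crossing at $x$. Its smoothing is positively homotopic to their concatenation, so additivity follows from (2.3.1.1). \fin

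We use Sacksteder's theorem: a transversely oriented $C^2$ foliation of codimension one without holonomy on a closed manifold is homeomorphic to a foliation defined by a smooth closed non-singular $1$-form ([Sa; Theorem 6], [CC; Chapter 9]).

\st{Theorem 2.3.2} ({\em An Artin--Whaples theorem}). {\em Let $F$ be a function field on $M$ with a positive topological product formula $\ell$, and let $\cF$ be its foliation. Then there are an FDS$^3$ $(M_1,\cF_1,\phi)$, with canonical form $\omega$, and a homeomorphism $\eta:M\to M_1$ carrying $\cF$ to $\cF_1$, such that for every prime $K$}
$$\ell(K)=\int_{\eta(K)}\omega.$$

\pf We first show that $\cF$ has no holonomy. Suppose that the holonomy $h$ of a loop in a leaf is not the identity germ. Then $h$ has a fixed point $a$ which is an endpoint of an open interval without fixed points. We treat the case that this interval lies above $a$; the other case follows by reversing all paths. Replacing the loop by its inverse if necessary, we may assume that $h$ moves the interval towards $a$. Then $h$ is topologically conjugate, on some interval $[a,b]$, to $\tau\mapsto\tau/2$ on $[0,2]$. Lifting the loop to the nearby leaves, we obtain a continuous map
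$$\Phi:\Omega=\{(s,\tau)\in\R^2\mid 0\le\tau\le2^s\}\longrightarrow M,\qquad \Phi(s+1,2\tau)=\Phi(s,\tau),$$
which sends paths with strictly increasing $\tau$ to positive paths.

The arc $\tau=2^s$, $0\le s\le1$, maps to a positive loop $\delta$. Let $I$ be the image of the segment from $(0,0)$ to $(0,1)$, and let $I_N$ be the image of the segment from $(0,0)$ to $(-N,2^{-N})$. The paths $I$ and $I_N\delta^N$ are images of graphs over $0\le\tau\le1$ with the same endpoints. The horizontal sections of $\Omega$ are convex, so these paths are homotopic through positive paths. Since $\cF$ is taut, there is a positive path $J$ from $\Phi(0,1)$ to $\Phi(0,0)$. By Proposition 2.3.1,
$$\ell(IJ)=\ell(I_NJ)+N\ell(\delta)>N\ell(\delta)$$
for all $N\ge1$. This is impossible, since $\ell(\delta)>0$.

Sacksteder's theorem now gives $\eta$, $M_1$ and $\omega$. We choose the sign of $\omega$ so that positive paths correspond. A conformal structure on the leaves and a vector field $X$ with $\omega(X)=1$ make $M_1$ an FDS$^3$.

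The flow identifies the universal cover of $M_1$ with $\widetilde L\times\R$, where $\widetilde L$ is simply connected and the second coordinate is a primitive of $\omega$. Positive paths lift to graphs over intervals of $\R$. Hence each $g\in\pi_1(M_1)$ with $\omega(g)>0$ is represented by a positive loop, unique up to homotopy through positive loops. So $\ell$ is a positive additive function on the semigroup $\{g\mid\omega(g)>0\}$. Let $g,g'$ lie in it, and let $m,m'\ge1$. If $m\,\omega(g)>m'\omega(g')$, then $g^mg'^{-m'}$ lies in the semigroup, and so $m\,\ell(g)>m'\ell(g')$. It follows that $\ell(g)/\omega(g)$ is a positive constant. We rescale $\omega$ and $X$ to make it $1$. \fin

\head{3. Construction of function fields}

In this section $\cF$ is a taut foliation by Riemann surfaces of class $C^r$ on $M$. For the existence statements we assume:
$$\mbox{either $r<\infty$, or $\cF$ has an atlas in which all $h$ are translations.}\leqno{(*)}$$

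\st{3.1. Positive line bundles.} Line bundles and their sections are understood to be of class $C^r$ and leafwise holomorphic. A closed transversal $K$, with local equation $z-a(t)$, defines a line bundle $\mathcal{O}(K)$. So does a {\em divisor}, that is, a finite integral combination of disjoint closed transversals.

Let $\cC$ be the class of functions whose derivatives $\partial_z^a\partial_{\bar z}^b\partial_t^m$ are continuous for all $a,b$ and all finite $m\le r$. By Cauchy's formula it contains the leafwise holomorphic $C^r$ functions, and it is preserved by the coordinate changes. A metric of class $\cC$, giving a local frame the length $e^{-\varphi}$, has the leafwise curvature form $\Theta=\frac{\sqrt{-1}}{\pi}\partial\dbar\varphi$. A line bundle or a divisor is {\em positive} if $\Theta>0$ for some such metric.

A {\em harmonic current} is a positive linear functional $T$ on the continuous real leafwise $2$-forms which vanishes on $\sqrt{-1}\partial\dbar\psi$ for all real $\psi\in\cC$. Multiplication by the area form of a conformal metric identifies harmonic currents with Garnett's harmonic measures. Non-zero harmonic currents exist. In a chart each has the form
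$$T(\alpha)=\int\Big(\int H(z,t)\,\alpha\Big)d\mu(t),$$
where $\mu$ is a measure and $H(\cdot,t)$ is positive and harmonic for $\mu$-almost all $t$ ([Ga], [Cn]). In particular the support of $T$ is a union of leaves. We put $\ell_T(K):=T(\Theta)$, where $\Theta$ is any curvature form of $\mathcal{O}(K)$.

\st{Lemma 3.1.1.} (1) {\em We have $\ell_T(K)=\int_KH\,d\mu$. So $\ell_T(K)\ge0$, with strict inequality if and only if $K$ meets the support of $T$.}\\
(2) {\em A union $D_0$ of finitely many disjoint closed transversals which meets every leaf is a positive divisor.}

\pf (1) Let $s$ be the canonical section of $\mathcal{O}(K)$, and let $(\rho_i)$ be a partition of unity subordinate to charts. On each plaque, the distribution $\partial\dbar(\rho_i\log|s|)$ vanishes on the harmonic function $H$. Integrate in $t$, sum over $i$, and use the Poincar\'e--Lelong formula $\frac{\sqrt{-1}}{\pi}\partial\dbar\log|s|=\delta_K-\Theta$.

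(2) Otherwise, the affine space of curvature forms of $\mathcal{O}(D_0)$ misses the open cone of positive forms. By the Hahn--Banach theorem there is a harmonic current $T\ne0$ with $\ell_T(D_0)\le0$. This contradicts (1). \fin

\st{Proposition 3.1.2.} {\em Assume $(*)$. Let $L$ and $N$ be line bundles, with $L$ positive. For all large $k$, the sections of $L^k\otimes N$ have no common zero.}

\pf Cover $M$ by finitely many boxes $U_i$, relatively compact in charts over which $L$ and $N$ are trivial. Let $\varphi_i$ be the local weights of a positively curved metric on $L$, and put
$$G_i(z,w,t)=2\,\partial_z\varphi_i(w,t)\,(z-w)+\partial_z^2\varphi_i(w,t)\,(z-w)^2.$$
If the boxes are small, Taylor's formula gives $c>0$ such that
$${\rm Re}\,G_i(z,w,t)\le\varphi_i(z,t)-\varphi_i(w,t)-c|z-w|^2. \leqno{(3.1.2.1)}$$
Take a partition of unity $\rho_i\in\cC$ and functions $\chi_i\in\cC$, all compactly supported in $U_i$, with $\chi_i=1$ near the support of $\rho_i$. For a leafwise $(0,1)$-form $v$ with values in $L^k\otimes N$, let $v_i$ be the coefficient of $\rho_iv$ in $U_i$. Define
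$$Q_iv(z,t)=\frac1\pi\int\frac{e^{kG_i(z,w,t)}}{z-w}\,v_i(w,t)\,dA(w),$$
$$Qv=\sum_i\chi_i\,Q_iv,\qquad Rv=-\sum_i\dbar\chi_i\cdot Q_iv.$$
Since $G_i$ is holomorphic in $z$ and vanishes for $z=w$, we have $\dbar Qv=v-Rv$.

Put $\|v\|_m=\max_i\sup e^{-k\varphi_i}|\partial_t^mv_i|$. By (3.1.2.1), the pointwise norm of $Qv$ is at most $C\|v\|_0$. Here and below $C$ is independent of $k$ and $m$. The integrals defining $Rv$ involve only $|z-w|\ge\delta$, for a fixed $\delta>0$. Thus $(Rv)_j(z,t)$ is a sum of integrals of $v_i(w,h_{ij}(t))$ against non-singular kernels of class $\cC$, whose size with respect to the metric is at most $Ce^{-c\delta^2k}$. When we apply $\partial_t^m$, the only terms involving $\partial_t^mv_i$ are those in which no derivative falls on the kernel. Hence, with $\Lambda=\max_{i,j}\sup|h_{ij}'|$,
$$\|Rv\|_m\le Ce^{-c\delta^2k}\Lambda^m\|v\|_m+C_{k,m}\sum_{l<m}\|v\|_l.$$

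By $(*)$, for large $k$ the first coefficient is at most $1/2$ for all finite $m\le r$. Let $v$ be of class $\cC$. Induction on $m$ gives $\sum_n\|R^nv\|_m<\infty$. So $\tilde v=\sum_{n\ge0}R^nv$ exists, and $\|\tilde v\|_0\le2\|v\|_0$. The form $\tilde v=v+R\tilde v$ is of class $\cC$, because $R$ is smoothing along the leaves. Hence $Q\tilde v$ is of class $\cC$, and $\dbar Q\tilde v=v$.

Let $x=(z_0,t_0)$ lie in the support of $\rho_i$. Let $\beta_1,\beta_2$ be fixed cut-off functions with small supports, equal to $1$ near $0$. Put
$$s_0=\beta_1(z-z_0)\,\beta_2(t-t_0)\exp\big(kG_i(z,z_0,t)+k\varphi_i(z_0,t)\big).$$
Its norm at $x$ is bounded below. By (3.1.2.1), $v=\dbar s_0$ satisfies $\|v\|_0\to0$ as $k\to\infty$, uniformly in $x$. So for large $k$, the section $s_0-Q\tilde v$ does not vanish at $x$. \fin

We call a finite dimensional space $V$ of sections {\em $d$-ample} if it has no common zero, embeds $M$ in a projective space, and realizes arbitrary leafwise jets of order $d$ at any $d$ distinct points.

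\st{Corollary 3.1.3.} {\em In Proposition 3.1.2, for given $d$ and all large $k$, the bundle $L^k\otimes N$ has a $d$-ample space of sections.}

\pf Let $\gamma$ be a closed transversal through $x$. For large $k$, the bundle $L^k\otimes\mathcal{O}(-\gamma)$ has no base point. This gives a section of $L^k$ vanishing at $x$ whose differential has kernel $T_x\gamma$. It also gives one vanishing at $x$ but not at a given point $y\notin\gamma$. Using two tangent directions at $x$, and $\gamma$ avoiding $y$, we get immersivity at $x$ and separation of $x$ from $y$.

These properties are open, and they persist under multiplication by a space of sections without common zero. By compactness, a finite dimensional space of sections of some $L^{k_1}$ embeds $M$. Polynomials of a sufficiently high degree $m$ in these sections realize the required jets. We multiply them by sections of $L^{k-mk_1}\otimes N$ without common zero. \fin

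\st{3.2. Generic sections.} We call $(F,\cP)$ an {\em admissible pair} if $\cP$ is a set of pairwise disjoint closed transversals, and $F\supset\Qb$ is a field whose non-zero elements are tame and leafwise meromorphic, with zeros and poles on members of $\cP$.

A {\em cover branched over $\cP$} is the completion $p:M'\to M$ of a connected finite cover of the complement of finitely many members of $\cP$. Near a ramification point we use the chart $(w,t)$ in which $p$ is $(w,t)\mapsto(a(t)+w^e,t)$. Then $M'$ carries a taut foliation by Riemann surfaces of class $C^r$, and it inherits $(*)$. We regard functions on $M$ as functions on $M'$. The components of $p^{-1}(K)$ for $K\in\cP$ are the {\em knots over $\cP$}.

\st{Lemma 3.2.1.} {\em Let $U\subset M'$ be open and connected. Let $\theta$ be a continuous function on $U$ minus finitely many knots over $\cP$, which is algebraic over $F$. Then either $\theta=0$, or $\theta$ is tame and leafwise meromorphic on $U$, with zeros and poles over $\cP$.}

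\pf The function $\theta$ is a root of a monic squarefree $q\in F[Y]$. Remove the finitely many knots on which the discriminant of $q$, or a non-zero coefficient of a monic irreducible factor of $q$, has a zero or a pole. The rest of $U$ is connected and the roots of $q$ are distinct there. So on this set $\theta$ is $C^r$, leafwise holomorphic, and a root of one irreducible factor. If $\theta\ne0$, it vanishes nowhere on this set.

Near a removed knot, with local equation $w$, the function $\theta$ is bounded by a power of $1/|w|$. So it is meromorphic on each plaque. Its order $m$ is a winding number, and so is independent of $t$. Then $\theta/w^m$ has no zero or pole, and it is $C^r$ by Cauchy's formula. \fin

For $U=M'$, these functions therefore form a field, which we denote by $F(M')$. For a function field without short primes, we take for $\cP$ the set of its primes.

\st{Definition 3.2.2.} A function field $F$ without short primes is {\em complete} if the following hold for every Galois cover $M'$ branched over $\cP$, including $M'=M$.\\
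(C1) $F(M)=F$.\\
(C2) $F(M')$ is a function field on $M'$.\\
(C3) Let $D,N$ be divisors on $M'$ supported over $\cP$, with $D$ positive, and let $\Sigma$ be a finite set of knots over $\cP$. Then for all large $k$ there is $\theta\in F(M')^\times$ such that $\dv\theta+kD+N$ is effective and contains no member of $\Sigma$.

\medskip
We identify sections of $\mathcal{O}(E)$ with leafwise meromorphic functions in the usual way.

\st{Proposition 3.2.3.} {\em Let $(F,\cP)$ be an admissible pair with $F$ and $\cP$ countable. Let $M'$ be a Galois cover branched over $\cP$, with group $G$ of order $d$. Let $E$ be a divisor on $M'$ supported over $\cP$, and let $V$ be a $d$-ample space of sections of $\mathcal{O}(E)$. Then almost every section $\theta\in V$ has no zero on the knots over $\cP$, and belongs to $F_1(M')$ for some countable admissible pair $(F_1,\cP_1)$ containing $(F,\cP)$.}

\pf We use the following observation. Let $q(x,y)$ be a polynomial in $y$ whose coefficients are $C^1$ functions of $x$, and suppose that $q(x,\cdot)\ne0$ for every $x$. At each zero of $q$, some derivative $\partial_y^\alpha q$ vanishes and has non-zero $y$-gradient. So the zero set of $q$ is covered by finitely many $C^1$ submanifolds of real codimension $2$. In particular, if $x$ runs over an arc, then for almost every $y$ the function $q(\cdot,y)$ has no zero. As $\cP$ is countable, this proves the first assertion.

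For a non-zero $P\in F[Y_g\mid g\in G]$, let $P_\theta$ be the function on $M'$ obtained by substituting $Y_g=\theta\circ g$. We prove two claims for almost all $\theta$.

{\em Claim 1. Near each knot $K'$ over $\cP$, the function $P_\theta$ is locally a power of an equation of $K'$ times a nowhere vanishing $C^r$ function.}

Work in a small box about a point of $K'$. Its stabilizer is generated by an element $\sigma$ of order $e\ge1$. If some $f\in F^\times$ has order $m\ne0$ along $K'$, choose a local equation $w$ of $K'$ with $w^m=f$. Otherwise let $w$ be the coordinate with $w^e=z-a(t)$. In both cases $w\circ\sigma=\zeta w$ for a primitive $e$-th root of unity $\zeta$. Also, every non-zero element of the ring $F[w,w^{-1}]$ is a power of $w$ times a non-vanishing function near $K'$. In the first case this is Lemma 3.2.1. In the second case the lowest power of $w$ dominates.

Let $g_\nu$ be representatives of $G/\langle\sigma\rangle$. We can write
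$$\theta\circ g_\nu=w^{-E_\nu}\sum_{j=0}^{e-1}w^j\,y_{\nu j},$$
where $E_\nu$ is the multiplicity of $g_\nu K'$ in $E$, and the $y_{\nu j}$ are $\sigma$-invariant leafwise holomorphic $C^r$ functions. At any point of $K'$ in the box, their values are jets of $\theta$ at distinct points of $M'$. So they can be prescribed arbitrarily by the choice of $\theta\in V$.

The $d$ functions $\theta\circ g$ are obtained from the $d$ functions $y_{\nu j}$ by a linear substitution which is invertible over $\Qb[w,w^{-1}]$. Hence $P_\theta=\sum_\alpha b_\alpha y^\alpha$, where the $b_\alpha\in F[w,w^{-1}]$ are independent of $\theta$ and not all zero. Let $m_0$ be the least order of a $b_\alpha$. Then $w^{-m_0}P_\theta$ is $C^r$ near $K'$, and its value at each point of $K'$ is a non-zero polynomial in $\theta$. The observation proves Claim 1.

{\em Claim 2. If $P$ is squarefree, then off finitely many knots over $\cP$, all zeros of $P_\theta$ are simple on the leaves.}

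We may assume that $P$ is not constant. After a rational linear change of variables and division by an element of $F^\times$, it is monic in the first of the variables $Y_1,\dots,Y_d$. Its discriminant $\Delta\in F[Y_2,\dots,Y_d]$ is non-zero. Remove the $G$-orbits of the ramification locus, of the support of $E$, and of the zeros and poles of the non-zero coefficients of $P$ and $\Delta$. Call the rest $U$.

For $x\in U$, let $y_i$ and $y_i'$ be the values and the $z$-derivatives at $x$ of the functions substituted for $Y_i$. The map $V\to\C^{2d}$, $\theta\mapsto(y,y')$, is onto. A multiple zero of $P_\theta$ gives a point $(x,\theta)\in U\times V$ in one of the sets
$$\{P=0,\ \Delta=0\},\qquad \Big\{P=0,\ \ \partial_{Y_1}P\ne0,\ \ \partial_zP+\sum_i y_i'\,\partial_{Y_i}P=0\Big\}.$$
The second set is a $C^1$ submanifold of real codimension $4$, since its equations can be solved for $y_1$ and $y_1'$. For the first set, apply the observation to $\Delta$ in the variables $Y_2,\dots,Y_d$, and to $P$ in the variable $Y_1$. The resulting pairs of equations are independent, so the first set is covered by finitely many submanifolds of codimension $4$. Since $\dim U=3$, both sets project to null sets in $V$. This proves Claim 2.

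There are countably many $P$, so almost every $\theta$ satisfies both claims for all of them. By Claim 1, the functions $\theta\circ g$ are algebraically independent over $F$. For squarefree $P$, the function $P_\theta$ is tame. Its zeros and poles consist of knots over $\cP$ and of finitely many new closed transversals, which are disjoint from all knots over $\cP$. The new transversals of two coprime irreducible polynomials are disjoint, by Claim 2 for their product. Factorization now shows that all non-zero elements of the field $F':=F(\theta\circ g\mid g\in G)$ are tame.

The new transversals are pairwise disjoint, avoid the ramification locus, and are permuted by $G$. Hence their images are pairwise disjoint closed transversals of $M$, and we add these to $\cP$ to obtain $\cP_1$. Let $F_1=F'^G$. An element of $F_1$ has the form $w^mu$ near a ramification point, with $e\mid m$ and $u$ a $C^r$ function of $(w^e,t)$. So it is tame on $M$, and $(F_1,\cP_1)$ is admissible. Finally, $\theta$ is algebraic over $F_1$. \fin

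\st{Theorem 3.2.4.} {\em Let $\cF$ be a taut foliation by Riemann surfaces satisfying $(*)$, and let $\cP_0$ be a countable set of pairwise disjoint closed transversals. Then there is a countable complete function field of class $C^r$ on $M$ whose foliation is $\cF$ and whose primes include $\cP_0$.}

\pf By compactness and general position, there is a finite union $D_0$ of disjoint closed transversals which meets every leaf and avoids the members of $\cP_0$. Start with the field $\Qb$ and the set consisting of $\cP_0$ and the components of $D_0$.

For a countable admissible pair there are countably many $(M',E)$ as in Proposition 3.2.3. For each of them which has a $d$-ample space, fix one. We construct an increasing sequence of countable admissible pairs. At each step we apply Proposition 3.2.3 to one $(M',E)$, and then replace $F_1$ by $F_1(M)$. By a diagonal enumeration, we arrange that each $(M',E)$ which appears at some stage is treated infinitely often. As long as it is possible, we choose $\theta$ outside the span of the sections already chosen for $(M',E)$.

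Let $(F,\cP)$ be the union. It satisfies (C1) by construction. Corollary 3.1.3 on $M'$, with $E=kD+N$, gives (C3). The preimage of $D_0$ meets every leaf of $M'$, so it is positive by Lemma 3.1.1. Hence $F(M')$ contains a basis of a space of sections which embeds $M'$. This gives (C2), and it shows that $F$ is a function field. Finally, let $K\in\cP$. The quotient of the functions given by (C3) for $N=0$ and $N=K$, with $\Sigma=\{K\}$, has order $1$ along $K$. So $\cP$ is the set of primes of $F$. \fin

\st{3.3. Consequences.} Theorems 2.1.2 and 3.2.4 give at once the following.

\st{Corollary 3.3.1.} {\em Let $2\le r<\infty$. Then $M$ has a function field of class $C^r$ without short primes if and only if $M$ has a taut foliation by Riemann surfaces of class $C^r$.}

\st{Corollary 3.3.2.} {\em Every FDS$^3$ $(M,\cF,\phi)$ has a complete function field $F$ of class $C^\infty$ with foliation $\cF$, whose primes include any given countable set of closed orbits. The periods $\ell(K)=\int_K\omega$ form a positive topological product formula for $F$.}

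\pf Theorem 3.2.4 applies with $r=\infty$. Periods of closed transversals are positive. The divisor of $f\in F^\times$ bounds a level set of $\arg f$, so its period is zero. \fin

\st{Corollary 3.3.3.} {\em A class $u\in H^1(M;\R)$ defines a positive product formula $K\mapsto u(K)$ for some function field on $M$ if and only if it is represented by a closed non-singular $1$-form. In particular, $M$ has a function field with a positive topological product formula if and only if $M$ fibers over $S^1$.}

\pf Combine Theorem 2.3.2 with Corollaries 2.2.3 and 3.3.2, noting that a homeomorphism of closed $3$-manifolds is homotopic to a diffeomorphism. The second assertion follows from Tischler's theorem ([Ti]). \fin

\st{Remark 3.3.4.} In Corollary 3.3.2, let $S$ be a finite set of primes. By a partition of unity there is a vector field $X$ tangent to $S$ with $\omega(X)=1$. So any finitely many elements of $F^\times$ are FDS$^3$-meromorphic functions, in the sense of [KMNT], for a flow with the same foliation and the same canonical form. Thus the local symbols of [KMNT] are defined for all pairs of elements of $F^\times$.

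No single flow can serve for all primes of a function field. Indeed, by the proof of Lemma 2.2.2, the tangent lines of primes are dense among all lines transverse to the leaves.

\head{4. Product formulas and harmonic measures}

We now determine all product formulas of a complete function field.

\st{Theorem 4.1.} {\em Let $F$ be a complete function field, with foliation $\cF$. The product formulas for $F$ are exactly the functions}
$$\ell_T(K)=\int_KH\,d\mu,$$
{\em where $T$ runs over the harmonic currents of $\cF$.}

\pf The bundle $\mathcal{O}(\dv f)$ is trivial for $f\in F^\times$. So each $\ell_T$ is a product formula, by Lemma 3.1.1.

Conversely, let $\ell$ be a product formula. If $D$ is a positive divisor supported on primes, (C3) gives $k\ge1$ and $f\in F^\times$ with $\dv f+kD$ effective. Hence $\ell(D)\ge0$. By Theorem 2.1.2 and compactness, finitely many primes together meet every leaf. Their union $D_0$ is positive by Lemma 3.1.1.

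Fix a curvature form $\Theta_K$ of $\mathcal{O}(K)$ for each prime $K$. Let $\mathcal{E}$ be the real vector space of the forms
$$\Theta=\sum_Ka_K\Theta_K+\sqrt{-1}\,\partial\dbar\psi,$$
where the sum is finite, $a_K\in\R$, and $\psi\in\cC$ is real. We claim that $\Theta\ge0$ implies $\sum a_K\ell(K)\ge0$. Add to $\Theta$ a strictly positive curvature form of $D_0$, multiplied by $\varepsilon>0$. The result is strictly positive, and it remains so when its coefficients are replaced by nearby rational numbers. Clearing denominators gives a positive divisor, on which $\ell\ge0$. Passing to the limit proves the claim.

So $\Theta\mapsto\sum a_K\ell(K)$ is a well-defined positive linear functional on $\mathcal{E}$. Since $\mathcal{E}$ contains a strictly positive form, M. Riesz's extension theorem extends it to a positive functional $T$ on all continuous leafwise $2$-forms. By construction $T$ vanishes on the forms $\sqrt{-1}\,\partial\dbar\psi$, and $\ell_T=\ell$. \fin

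\st{Corollary 4.2.} {\em Let $F$ be complete, and suppose that all leaves of $\cF$ are dense. Then $F$ has a positive product formula. If $\cF$ has no non-zero invariant transverse measure, the product formula is unique up to a scalar.}

\pf A non-zero harmonic current exists, and its support is $M$. Deroin and Kleptsyn proved that a minimal set of a transversely conformal foliation, in particular of one of codimension one, supports either an invariant transverse measure or a unique harmonic probability measure ([DK]). Now apply Theorem 4.1. \fin

\st{Example 4.3.} Let $\Gamma\subset{\rm PSL}_2(\R)$ be the $(2,3,7)$ triangle group. Then $M=\Gamma\backslash{\rm PSL}_2(\R)$ is an integral homology sphere. The orbits of the upper triangular subgroup form a smooth foliation with dense leaves. It has no invariant transverse measure, since such a measure would define a class in $H^1(M;\R)=0$ which is positive on closed transversals. So for each finite $r$, this homology sphere has a complete function field with a unique product formula up to a scalar. By Corollary 3.3.3 the formula is not topological.

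In contrast, $S^3$ has no taut foliation, by Novikov's theorem ([No]). Hence every function field on $S^3$ has short primes.

\head{5. Hilbert symbols and class field theory}

In this section $F$ is a complete function field on $M$. For a finite set $S$ of primes, $X_S$ denotes the exterior of the link $S$. For a prime $K$, $T_K$ denotes the oriented boundary of a thin tubular neighborhood. For an abelian group $A$, we write $A/n$ for the quotient by its $n$-th powers.

\st{5.1. Galois groups and local fields.} We begin with the extensions of $F$.

\st{Theorem 5.1.1.} {\em The map $M'\mapsto F(M')$ is a degree preserving bijection from the isomorphism classes of covers of $M$ branched over primes to those of finite extensions of $F$. The absolute Galois group of $F$ is}
$$G_F\simeq\varprojlim_S\widehat{\pi}_1(X_S).$$
{\em If $M'$ is Galois, the knots over a prime $K$ correspond bijectively to the extensions of $\ord_K$ to $F(M')$, and the decomposition groups are the conjugates of the image of $\pi_1(T_K)$.}

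\pf Let $M'$ be Galois with group $G$. By (C2), $G$ acts faithfully on $F(M')$. By (C1), the fixed field is $F$. So $F(M')/F$ is Galois with group $G$.

Let $q\in F[Y]$ be monic and separable. Outside finitely many primes, the ordered tuples of roots of $q$ form a finite covering space. A component of it gives a Galois cover $M'$ such that $q$ splits in $F(M')$. So the fields $F(M')$, for pointed Galois covers $M'$, exhaust an algebraic closure of $F$. Galois theory gives the first two assertions.

Apply (C3) with $N=0$ and $N=K'$, and take the quotient. We obtain an element of $F(M')$ of order $1$ along a given knot $K'$ over $K$, and of order $0$ along the other knots over $K$. So these knots give distinct valuations. The group $G$ acts transitively both on the knots and on the extensions of $\ord_K$. Hence they correspond, and the decomposition group is the stabilizer of $K'$. This stabilizer is the image of $\pi_1(T_K)$. \fin

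Since $F$ contains all roots of unity, Kummer theory gives an isomorphism
$$F^\times/n\ \stackrel{\sim}{\longrightarrow}\ \varinjlim_SH^1(X_S;\Z/n),\qquad f\longmapsto\Big[\frac{d\log f}{2\pi\sqrt{-1}}\Big]. \leqno{(5.1.2)}$$

Let $F_K$ be the completion of $F$ at $K$, with unit group $U_K$ and residue field $\kappa_K$. Then $F_K\simeq\kappa_K((\varpi))$, and $\kappa_K$ is a field of functions on $K$. For $f\in F^\times$, let $\rho_K(f)\in H^1(T_K;\Z)$ be the class of $d\log f/2\pi\sqrt{-1}$. It is zero if $f=1$ on $K$. So $\rho_K$ extends uniquely to a homomorphism on $F_K^\times$ which is trivial on the principal units.

\st{Proposition 5.1.3.} {\em For all $n$, the map $\rho_K$ induces an isomorphism $F_K^\times/n\simeq H^1(T_K;\Z/n)$. It carries $U_K/n$ onto the classes which vanish on the meridian. The field $\kappa_K$ is quasi-finite, that is, its absolute Galois group is $\widehat\Z$.}

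\pf The principal units are divisible, so $F^\times\to F_K^\times/n$ is onto. If $\rho_K(f)\equiv0$ mod $n$, then $f^{1/n}$ is fixed by $\pi_1(T_K)$. It therefore lies in $F_K$, by Theorem 5.1.1. This proves injectivity.

In a tube about $K$, take two disjoint closed transversals parallel to $K$ whose framings differ by one. By Corollary 2.2.3 we may take them to be primes $K_0,K_1$. The cycle $K_1-K_0$ bounds a $2$-chain in the tube which meets $K$ algebraically once. Intersection with this chain is a class in $H^1(M\setminus(K_0\cup K_1);\Z)$. It takes the value $0$ on the meridian of $K$ and $\pm1$ on a longitude. By (5.1.2) it comes, modulo $n$, from an element of $F^\times$. The images of this element and of a uniformizer generate $H^1(T_K;\Z/n)$.

The value of $\rho_K(f)$ on the meridian is $\ord_K(f)$, which gives the assertion on units. Hence $\kappa_K^\times/n\simeq\Z/n$ for all $n$. The absolute Galois group of $\kappa_K$ is abelian by Theorem 5.1.1, so it is $\widehat\Z$ by Kummer theory. \fin

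\st{Definition 5.1.4.} The {\em Hilbert symbol} of $a,b\in F_K^\times$ is
$$(a,b)_K:=\langle\rho_K(a)\cup\rho_K(b),[T_K]\rangle\in\Z.$$
Up to sign, it is the winding number along $K$ of the tame symbol of $a$ and $b$. By Proposition 5.1.3 it induces a perfect pairing on $F_K^\times/n$.

\st{5.2. The reciprocity laws.} Let $J_F$ be the restricted product of the groups $F_K^\times$ with respect to the $U_K$, and put $C_F=J_F/F^\times$. Let $r_K(a)\in H_1(T_K;\Z)$ be the Poincar\'e dual of $\rho_K(a)$, normalized by $\rho_K(b)(r_K(a))=(a,b)_K$. For a unit $a$, it is a multiple of the meridian.

Let $a\in J_F$, and let $S$ contain all primes at which $a$ is not a unit. The classes $\sum_{K\in S}r_K(a_K)\in H_1(X_S;\Z)$ are then compatible as $S$ grows. So they define a homomorphism
$${\rm rec}:J_F\longrightarrow G_F^{\rm ab}.$$
By (5.1.2), for $g\in F^\times$ the element ${\rm rec}(a)$ multiplies $g^{1/n}$ by $\exp\big(\frac{2\pi\sqrt{-1}}{n}\sum_K(a_K,g)_K\big)$. Thus the symbol $(\,,\,)_K$ modulo $n$ is the $n$-th norm residue symbol.

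\st{Theorem 5.2.1.} (1) {\em For $f,g\in F^\times$ we have $\sum_K(f,g)_K=0$, and ${\rm rec}$ is trivial on $F^\times$.}\\
(2) {\em For every $n$, the map ${\rm rec}$ induces an isomorphism $C_F/n\simeq G_F^{\rm ab}/n$.}\\
(3) {\em For every finite Galois extension $F'/F$, it induces an isomorphism}
$$C_F/N_{F'/F}C_{F'}\ \simeq\ \Gal(F'/F)^{\rm ab}.$$

\pf By Poincar\'e--Lefschetz duality, the sequence
$$H^1(X_S;A)\longrightarrow\bigoplus_{K\in S}H^1(T_K;A)\longrightarrow H_1(X_S;A) \leqno{(5.2.1.1)}$$
is exact for $A=\Z$ and $A=\Z/n$. Here the second map is the duality on each torus followed by the inclusion.

(1) If $S$ contains the zeros and poles of $f$, the classes $\rho_K(f)$, $K\in S$, are restrictions of one class on $X_S$. So $\sum_{K\in S}r_K(f)=0$ in $H_1(X_S;\Z)$, and ${\rm rec}(f)$ is trivial. Enlarge $S$ to contain the zeros and poles of $g$, and evaluate $d\log g/2\pi\sqrt{-1}$ on this relation. This gives the formula.

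(2) We have $G_F^{\rm ab}/n=\varprojlim H_1(X_S;\Z/n)$. By Corollary 2.2.3, a finite set $S_0$ of primes generates $H_1(M;\Z)$. For $S\supset S_0$, the group $H_1(X_S;\Z)$ is generated by the meridians and by the groups $H_1(T_K;\Z)$ with $K\in S_0$. By Proposition 5.1.3, the compact group
$$\prod_{K\in S_0}F_K^\times/n\ \times\prod_{K\notin S_0}U_K/n$$
maps continuously onto each $H_1(X_S;\Z/n)$. Hence it maps onto the limit, which proves surjectivity.

Suppose that ${\rm rec}(a)$ is trivial modulo $n$, and that $a$ is a unit outside a finite set $S_1$. For each $S\supset S_1$, (5.2.1.1) gives a class in $H^1(X_S;\Z/n)$ which restricts to $\rho_K(a_K)$ for all $K\in S$. It vanishes on the meridians of the primes outside $S_1$, so it extends to $X_{S_1}$. The group $H^1(X_{S_1};\Z/n)$ is finite. Therefore one of its elements restricts to $\rho_K(a_K)$ for all primes $K$. By (5.1.2) this element comes from some $f\in F^\times$. By Proposition 5.1.3, $a/f$ is an $n$-th power in $J_F$. This proves injectivity.

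(3) Write $F'=F(M')$. By (C2), it is a function field on $M'$ without short primes. The Galois covers of $M$ dominating $M'$ are cofinal among the branched covers of $M'$. Using only these covers, the proofs of Theorem 5.1.1, of Proposition 5.1.3 and of (1), (2) apply to $F'$.

Let $K'$ lie over $K$. The local norm is the product over the decomposition group, which is the group of the covering $T_{K'}\to T_K$. So under $\rho_{K'}$ and $\rho_K$ the norm corresponds to the transfer on $H^1$. Under $r_{K'}$ and $r_K$ it then corresponds to the direct image on $H_1$. Hence, by (2), the norm $C_{F'}/n\to C_F/n$ is identified with the natural map $G_{F'}^{\rm ab}/n\to G_F^{\rm ab}/n$.

Take $n=[F':F]$. Then all $n$-th powers in $C_F$ are norms, so the cokernel of the first map is $C_F/N_{F'/F}C_{F'}$. The cokernel of the second is $\Gal(F'/F)^{\rm ab}$. \fin

\begin{flushleft}
{\bf References}\\
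{[AW]} E. Artin, G. Whaples, Axiomatic characterization of fields by the product formula for valuations, Bull. Amer. Math. Soc. {\bf 51} (1945), 469--492.\\
{[BF]} D. Barrett, J. E. Forn\ae ss, On the smoothness of Levi-foliations, Publ. Mat. {\bf 32} (1988), 171--177.\\
{[Ca1]} D. Calegari, Foliations and the geometry of 3-manifolds, Oxford Univ. Press, 2007.\\
{[Ca2]} D. Calegari, Taut foliations leafwise branch cover $S^2$, Algebr. Geom. Topol. {\bf 21} (2021).\\
{[Cn]} A. Candel, The harmonic measures of Lucy Garnett, Adv. Math. {\bf 176} (2003), 187--247.\\
{[CC]} A. Candel, L. Conlon, Foliations I, Grad. Stud. Math. {\bf 23}, Amer. Math. Soc., 2000.\\
{[D1]} C. Deninger, Some analogies between number theory and dynamical systems on foliated spaces, Doc. Math., Extra Volume ICM I (1998), 163--186.\\
{[D2]} C. Deninger, Primes, knots and periodic orbits, arXiv:2301.11643.\\
{[De]} B. Deroin, Laminations dans les espaces projectifs complexes, J. Inst. Math. Jussieu {\bf 7} (2008), 67--91.\\
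{[DK]} B. Deroin, V. Kleptsyn, Random conformal dynamical systems, Geom. Funct. Anal. {\bf 17} (2007), 1043--1105.\\
{[Ga]} L. Garnett, Foliations, the ergodic theorem and Brownian motion, J. Funct. Anal. {\bf 51} (1983), 285--311.\\
{[Gh]} \'E. Ghys, Laminations par surfaces de Riemann, Panor. Synth\`eses {\bf 8}, Soc. Math. France, 1999, 49--95.\\
{[KMNT]} J. Kim, M. Morishita, T. Noda, Y. Terashima, On 3-dimensional foliated dynamical systems and Hilbert type reciprocity law, M\"unster J. Math. {\bf 14} (2021), 323--348.\\
{[Ko]} F. Kopei, A remark on a relation between foliations and number theory, Foliations 2005, World Sci. Publ., 2006, 245--249.\\
{[Mi]} T. Mihara, Cohomological approach to class field theory in arithmetic topology, Canad. J. Math. {\bf 71} (2019), 891--935.\\
{[Mo]} M. Morishita, Knots and primes, Universitext, Springer, 2012.\\
{[NU]} H. Niibo, J. Ueki, Id\`elic class field theory for 3-manifolds and very admissible links, Trans. Amer. Math. Soc. {\bf 371} (2019), 8467--8488.\\
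{[No]} S. P. Novikov, Topology of foliations, Trudy Moskov. Mat. Obshch. {\bf 14} (1965), 248--278.\\
{[OS]} T. Ohsawa, N. Sibony, K\"ahler identity on Levi flat manifolds and application to the embedding, Nagoya Math. J. {\bf 158} (2000), 87--93.\\
{[RW]} D. S. Rim, G. Whaples, Global norm-residue map over quasi-finite field, Nagoya Math. J. {\bf 27} (1966), 323--329.\\
{[Sa]} R. Sacksteder, Foliations and pseudogroups, Amer. J. Math. {\bf 87} (1965), 79--102.\\
{[Su]} D. Sullivan, Cycles for the dynamical study of foliated manifolds and complex manifolds, Invent. Math. {\bf 36} (1976), 225--255.\\
{[Sw]} R. G. Swan, Topological examples of projective modules, Trans. Amer. Math. Soc. {\bf 230} (1977), 201--234.\\
{[Ti]} D. Tischler, On fibering certain foliated manifolds over $S^1$, Topology {\bf 9} (1970), 153--154.
\end{flushleft}

\end{document}
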